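\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Quenched Disorder, Modular Invariance and Criticality at the Transition Between Quantum Hall Plateaus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In loop models of the quantum Hall plateau transition, modular invariance fixes the conductance at the fixed points of $SL(2,Z)$. It does not make these points critical. A mixture of coexisting plateaus has the same conductance, and simulations of a pure model find one of the two families of fixed points to be first order. We add bounded, time-independent disorder which preserves modular invariance in every sample, and prove that at any nonzero strength it makes all the finite fixed points critical. For every value of the complex coupling $z$, free and wired boundary conditions give the same state. This state clusters and varies continuously with $z$. At a fixed point its average complex conductance is $i/(2\,{\rm Im}\,z)$ at all frequencies, and the screening length of every plateau diverges as the point is approached. We also prove that each rational number has a plateau containing an explicit disc.
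\end{abstract}
\maketitle

\section{Introduction}

A transition between quantum Hall plateaus involves interactions, disorder and strong quantum fluctuations at once, and much of what is believed about it rests on symmetry. Kivelson, Lee and Zhang~\cite{klz} and L\"utken and Ross~\cite{lr} proposed that the different transitions are images of one another, with universal critical conductances. Similar reasoning assigns the resistance $h/e^2$ to a self-dual superconductor-insulator transition of bosons of charge $e$~\cite{fisher}. Transport experiments show a duality of this kind~\cite{shahar}.

Fradkin and Kivelson~\cite{fk} turned these ideas into a model. Their Model II is a gas of current loops with a statistical angle $f$ and a $1/r^2$ interaction of strength $g$. The modular group acts on $z=f+ig$, and the complex conductance obeys
\begin{equation}
D\!\left(\frac{az+b}{cz+d}\right)=(cz+d)^2D(z)+c(cz+d).
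\label{law}
\end{equation}
At the finite fixed points, which are the images of $i$ and of $\rho=e^{i\pi/3}$, this gives
\begin{equation}
D(z_0)=\frac{i}{2\,{\rm Im}\,z_0}.
\label{value}
\end{equation}
From the finite value of $\sigma_{xx}={\rm Im}\,D$ they inferred that these points are critical.

Later work has qualified both the model and the inference. Goldman and Fradkin~\cite{gf} showed that self-linking and fractional spin spoil the periodicity of a single species of loops. This problem is absent for two species with mutual statistics, a model studied by Geraedts and Motrunich~\cite{gm1,gm2}. Their simulations find a continuous transition at $z=i$, but a {\it first order} triple point at $z=\rho$. Equation~(\ref{value}) cannot tell the two apart. The three plateaus which meet at $\rho$ have $D=0$, $-1/\rho$ and $-1/(\rho-1)$, and the average of these numbers is exactly $i/\sqrt3$. Continuum calculations of self-dual conductances~\cite{hs,dglw} take the existence of the conformal theory as an input. Calculations with disorder have used large-$N$ expansions~\cite{dirty}.

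In this paper we prove criticality for the two-species model with quenched disorder of any strength $\delta>0$. On the boson line $f=0$ the species decouple, and each is a disordered version of the original Model II. The results are the following.
\begin{enumerate}
\item {\it There is no first order transition anywhere in the upper half-plane.} For each $z$ and almost every sample, free and wired boundary conditions give the same infinite-volume state. This state clusters. All its disorder-averaged current correlation functions are continuous in $z$.
\item {\it The fixed point conductance belongs to this single state.} Its disorder-averaged conductance obeys Eq.~(\ref{law}) and $|D-i/2g|\le 1/2g$. At every finite fixed point Eq.~(\ref{value}) holds at all frequencies, with no dependence on $\delta$.
\item {\it Every plateau exists, and its screening length diverges at the fixed points.} To each rational $r=-d/c$, including $\infty$, we attach a length $\chi_r(z)$. Where it is finite, the dc conductance is $-c/(cz+d)$. It is finite whenever
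\begin{equation}
\frac{g}{|cz+d|^2}>g_0\equiv\frac{\ln5}{\pi}\,(\sqrt{12}+8\delta).
\label{gzero}
\end{equation}
As $z$ approaches any finite fixed point, from any direction, all the $\chi_r(z)$ tend to infinity.
\end{enumerate}
By {\it critical} we mean this combination: one clustering state, reached continuously, in which every current has a nonzero frequency-independent conductance and every screening length is infinite. We do not determine critical exponents, and we do not settle the order of the transitions at $\delta=0$.

The mechanism is the rounding of first order transitions in two dimensions, due to Imry, Ma and Wortis~\cite{imry}. It was proved by Aizenman and Wehr~\cite{aw} and extended to quantum spins by Greenblatt, Aizenman and Lebowitz~\cite{gal}. The closest precedent for our strategy is the work of Chayes and Shtengel~\cite{cs}, who combined rounding with self-duality to prove criticality of classical planar Potts models. These theorems do not cover the loop model. Its variables are unbounded and constrained, and its interaction decays too slowly. Small loops interact as $1/r^4$, so a term-by-term estimate of the boundary energy of a cube gives $L^2\ln L$, whereas the argument needs $L^2$. We remove the logarithm by means of determinant inequalities. We also need equality of the entire states, and not only of the densities conjugate to the disorder.

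The plan of the paper is this. Section~\ref{sec:models} defines the model and its infinite-volume states, and Section~\ref{sec:duality} derives their symmetries. Section~\ref{sec:disorder} contains the central step, the proof of the first result. The conductance is treated in Section~\ref{sec:resp}, and the plateaus and fixed points in Section~\ref{sec:phase}. Section~\ref{sec:conc} lists what remains open.

\section{Models}
\label{sec:models}

\subsection{The Action}

Space-time is the cubic lattice $Z^3$, with imaginary time $x_3$. We denote links by $\lambda$, plaquettes by $p$, and the unit loop around $p$ by $\partial p$. Links along $x_3$ are {\it temporal} and plaquettes normal to $x_3$ are {\it spatial}. For link fields we write $(A,\ell)=\sum_\lambda A_\lambda\ell_\lambda$, and $F_p=(A,\partial p)$ is the field strength of $A$. Fourier transforms refer to the midpoints of the links, with $k\in(-\pi,\pi)^3$ and $\hat k_\nu=2\sin(k_\nu/2)$. The operator $\Delta$ multiplies by $\hat k^2\le12$, and $T$ is the transverse projector.

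Let $\HH$ be the Hilbert space of real conserved currents with the inner product
\begin{equation}
\langle\ell,\ell'\rangle=(\ell,\Delta^{-1/2}\ell').
\end{equation}
This is the $1/r^2$ interaction. The vector $e(A)=\Delta^{1/2}TA$ satisfies $\langle e(A),\ell\rangle=(A,\ell)$, and we write $e_\lambda$ when $A$ is the indicator of one link. For a link along $\hat\nu$, and a plaquette normal to $\hat\nu$ with center $x_p$, the Fourier transforms are
\begin{equation}
e_\lambda=|\hat k|\,T\hat\nu\,e^{-ik\cdot x_\lambda},\qquad
\partial p=i\hat k\times\hat\nu\,e^{-ik\cdot x_p}.
\label{ft}
\end{equation}
Consequently the orthogonal map
\begin{equation}
J\ell=e^{-i(k_1+k_2+k_3)/2}\;\frac{i\hat k\times\ell}{|\hat k|}
\label{J}
\end{equation}
sends each $e_\lambda$ to a $\partial p$ and each $\partial p$ to an $e_\lambda$, displaced by $(\frac12,\frac12,\frac12)$. Its square is a translation.

The integer combinations of the $\partial p$ form the group $\Lambda$ of finite configurations of closed loops. The integer combinations of the $e_\lambda$ form $\Lambda'=J^{-1}\Lambda$, which describes loops on the dual lattice. For $\ell\in\Lambda$ and $m\in\Lambda'$, the integer $\langle m,\ell\rangle$ is their linking number.

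Let $\HH_1$ be the closed span of the temporal $e_\lambda$, and $\HH_2$ that of the spatial $\partial p$. A spatial plaquette contains no temporal link, so these spaces are orthogonal. A current orthogonal to both has no time component, no spatial divergence and no spatial curl, and so vanishes. Thus $\HH=\HH_1\oplus\HH_2$, and $J$ exchanges the summands.

A sample $\omega=(u,v)$ assigns a number $u$ to each site and a number $v$ to each plaquette of the plane $Z^2$. These numbers are independent and uniform on $[0,\delta]$. We regard them as functions on temporal links and spatial plaquettes which {\it do not depend on time}, and which vanish on all other links and plaquettes. They define bounded operators on $\HH$,
\begin{equation}
U\ell=\sum_\lambda u_\lambda\ell_\lambda\,e_\lambda,\qquad
V\ell=\sum_pv_p\langle\partial p,\ell\rangle\,\partial p .
\end{equation}
Since $U$ acts in $\HH_1$ and $V$ in $\HH_2$, the following kernels are inverse to each other:
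\begin{equation}
G=U+(1+V)^{-1},\qquad G^{-1}=V+(1+U)^{-1}.
\label{G}
\end{equation}
The action of the model is
\begin{equation}
S[\ell,m]=\pi g\langle\ell,G\ell\rangle+\pi g\langle m,G^{-1}m\rangle+2\pi if\langle m,\ell\rangle .
\label{action}
\end{equation}
At $\delta=0$ it is the action of Ref.~\cite{gm2}. Its ingredients have the following meaning.
\begin{enumerate}
\item The last term gives the two species the mutual statistical angle $2\pi f$.
\item For the species $\ell$, the variable $u$ is a random charging energy. The variable $v$ is a random magnetic susceptibility for the gauge field which mediates the interaction. To see this, define an operator $K$ on all link fields by
\begin{equation}
(A,KA)=(A,\Delta^{1/2}A)+\sum_pv_pF_p^2,
\end{equation}
and set $(x,K^{-1}x)=\sup_A[2(A,x)-(A,KA)]$. The same variational formula for $(1+V)^{-1}$, evaluated on the dense set of vectors $e(A)$, gives
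\begin{equation}
\langle\ell,G\ell\rangle=\sum_\lambda u_\lambda\ell_\lambda^2+(\ell,K^{-1}\ell).
\label{GK}
\end{equation}
\item For the species $m$ the roles of $u$ and $v$ are exchanged.
\end{enumerate}
The sum of $F_p^2$ over spatial plaquettes is at most $8(A,A)$. Hence
\begin{equation}
K\le E\equiv\sqrt{12}+8\delta,\qquad \langle\ell,G\ell\rangle\ge(\ell,\ell)/E .
\label{E}
\end{equation}

As in Ref.~\cite{gm2}, Poisson summation over $m$ removes the phase. It replaces $m$ by a current $q\in\Lambda$, and a single insertion of $m$ by $-iG(q+f\ell)/g$. The pair $\xi=(q,\ell)$ then has the positive weight
\begin{equation}
e^{-\pi\langle\xi,\GG\xi\rangle},\qquad \GG=G\otimes Q,\qquad
Q(q,\ell)=\frac{|q+z\ell|^2}{g},\qquad\det Q=1 .
\label{weight}
\end{equation}
We take this weight, with the boundary conditions given below, as the definition of the model.

\subsection{Correlation Inequalities}

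Let $M$ be a lattice of finite rank with a positive definite quadratic form $W$. Let $\Theta(M,W)=\sum_{x\in M}e^{-\pi W(x)}$, and let $\mu$ be the corresponding probability measure. For a linear functional $\psi$ put $|\psi|^2=W^{-1}(\psi,\psi)$ and $\phi(\psi)=\mu(e^{i\psi})$. If $\mu^*$ is the measure on the dual lattice $M^*$ with the form $W^{-1}$, Poisson summation gives
\begin{equation}
\Theta(M,W)\sqrt{\det W}=\Theta(M^*,W^{-1}),\qquad
\phi(\psi)=e^{-|\psi|^2/4\pi}\,\mu^*\!\left(\cosh W^{-1}(\psi,\cdot)\right).
\label{poisson}
\end{equation}
It also shows that a Gaussian sum over a shifted lattice is at most $\Theta(M,W)$. Therefore $\Theta\sqrt{\det W}$ increases with $W$, and
\begin{equation}
\phi(\psi)\ge e^{-|\psi|^2/4\pi},\qquad
2\pi\mu(\psi^2)\le|\psi|^2,\qquad
\mu(e^\psi)\le e^{|\psi|^2/4\pi}.
\label{gauss}
\end{equation}

Call a linear map $P$ a {\it contraction} from $(M',W')$ to $(M,W)$ if $PM'\subset M$ and $W(Py)\le W'(y)$ for all real $y$. Let $\mu'$ be the image under $P$ of the Gaussian measure on $M'$, and let $\phi'$ be its characteristic function. We claim that
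\begin{gather}
\mu'(\psi^2)\le\mu(\psi^2),\qquad \phi'(\psi)\ge\phi(\psi),
\label{mono}\\
\phi(\psi_1+\psi_2)\,\phi(\psi_1-\psi_2)\ge\phi(\psi_1)^2\phi(\psi_2)^2,
\label{rsd}\\
\ln\frac{\phi'(\psi)}{\phi(\psi)}\le e^{|\psi|^2/2\pi}\left[\mu(\psi^2)-\mu'(\psi^2)\right]^{1/2}.
\label{rigid}
\end{gather}
Equations~(\ref{mono}) and (\ref{rsd}) are in essence due to Regev and Stephens-Davidowitz~\cite{rsd}. Equation~(\ref{rigid}) says that ordered measures with equal covariances are equal, in the spirit of known results for ferromagnets~\cite{leb}.

All three follow from Ginibre's duplicate variables~\cite{ginibre}. We have $\mu'\propto\Phi\mu$, where $\Phi(x)$ is the sum of $e^{-\pi[W'(y)-W(Py)]}$ over $y\in M'$ with $Py=x$. If $W'$ is replaced by $(1+\epsilon)W'$, this function is summable and its Fourier transform is positive by Eq.~(\ref{poisson}). Letting $\epsilon\downarrow0$, we see that $\Phi$ is a positive definite function on $M$.

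Draw $x$ from $\mu$ and, independently, $x'$ from $\mu'$. The variables $x_\pm=x\pm x'$ have the joint weight
\begin{equation}
e^{-\pi W(x_+)/2}\,e^{-\pi W(x_-)/2}\;
\mathbf 1[x_+-x_-\in2M]\;\Phi\!\left(\frac{x_+-x_-}{2}\right).
\end{equation}
A positive definite function on a subgroup stays positive definite when extended by zero. Hence this weight is a positive semidefinite kernel, and $[X,Y]=\mathbb E\,X(x_+)Y(x_-)^*$ is a positive semidefinite Hermitian form.

The inequality $[X,X]\ge0$ for $X=\psi$ and for $X=\sin(\psi/2)$ is Eq.~(\ref{mono}). The Schwarz inequality for $e^{i(\psi_1\pm\psi_2)/2}$, with $\mu'=\mu$, is Eq.~(\ref{rsd}). The Schwarz inequality for $\psi$ and $e^{it\psi}$ gives
\begin{equation}
\left|\phi'(t\psi)\,\partial_t\phi(t\psi)-\phi(t\psi)\,\partial_t\phi'(t\psi)\right|^2
\le\mu(\psi^2)-\mu'(\psi^2).
\end{equation}
We take the square root, divide by $\phi\phi'\ge e^{-|\psi|^2/2\pi}$ and integrate over $0\le t\le1$. This proves Eq.~(\ref{rigid}).

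\subsection{Free and Wired States}

Let $B$ be the set of links with both ends in $[-L,L]^3$. There are two extreme boundary conditions.

In the {\it free} measure $\mu_B^0$ the loops are confined to $B$. It has the weight (\ref{weight}) on $\Lambda_B^2$, where $\Lambda_B$ consists of the elements of $\Lambda$ supported in $B$.

In the {\it wired} measure $\mu^1_B$ the exterior is a perfect superconductor, in which currents need not be integers. Let $\Lambda^B$ consist of the integer fields on $B$ which are restrictions of elements of $\HH$, and let
\begin{equation}
G^B(x)=\min\{\langle\ell,G\ell\rangle:\ \ell\in\HH,\ \ell|_B=x\}.
\end{equation}
Then $\mu_B^1$ is the Gaussian measure on $(\Lambda^B)^2$ with the form $G^B\otimes Q$. By construction, the dual of $(\Lambda^B,G^B)$ is the lattice $\Lambda'_B$ generated by the $e_\lambda$ with $\lambda\in B$, with the form $G^{-1}$.

For $B\subset B'$ the inclusion and the restrictions in
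\begin{equation}
\Lambda_B\to\Lambda_{B'}\to\Lambda^{B'}\to\Lambda^B
\end{equation}
are contractions. By Eq.~(\ref{mono}), the variances and characteristic functions of local functionals are monotone in $L$. By Eq.~(\ref{gauss}), the measures then converge, with all their moments, to states $\mu^0$ and $\mu^1$. A translate of a cube lies between two concentric cubes, so these states are covariant under translations of the sample and invariant under translations of time.

Define operators on $\HH^2$ by $\langle h,C^jh\rangle=2\pi\mu^j(\langle h,\xi\rangle^2)$, first for local functionals and then by continuity. They satisfy
\begin{equation}
0\le C^0\le C^1\le\GG^{-1}.
\label{order}
\end{equation}

\section{Duality}
\label{sec:duality}

The model has two distinct symmetries. The first is {\it modular invariance}. For $\gamma z=(az+b)/(cz+d)$ in $SL(2,Z)$, substitute $q=dq'+b\ell'$ and $\ell=cq'+a\ell'$. Then
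\begin{equation}
q+z\ell=(cz+d)(q'+\gamma z\,\ell'),\qquad {\rm Im}\,\gamma z=\frac g{|cz+d|^2},\qquad \ell'=d\ell-cq .
\label{modular}
\end{equation}
The substitution carries the form $Q$ at $z$ to the form $Q$ at $\gamma z$. It therefore carries each of $\mu^0$ and $\mu^1$ at $z$ to the same state at $\gamma z$, in every sample.

The second symmetry is {\it particle-vortex duality} of both components of $\xi$. It leaves $z$ fixed but changes the sample. Equation~(\ref{G}) shows that
\begin{equation}
JG_\omega^{-1}J^{-1}=G_{\omega^*},
\end{equation}
where $\omega^*$ is obtained by exchanging $u$ and $v$ and shifting by half a lattice diagonal. The samples $\omega$ and $\omega^*$ have the same distribution. Let $\varepsilon$ be the unit antisymmetric $2\times2$ matrix. Since $\det Q=1$, we have $\varepsilon Q^{-1}\varepsilon^{-1}=Q$. The map $\JJ=J\otimes\varepsilon$ thus takes $\GG_\omega^{-1}$ to $\GG_{\omega^*}$.

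The measure dual to $\mu^1_B$ lives on $(\Lambda_B')^2$ and has the form $\GG_\omega^{-1}$. The map $\JJ$ takes it to the Gaussian measure of the sample $\omega^*$ on $(J\Lambda'_B)^2$. The finite-rank lattices $J\Lambda'_B$ increase to $\Lambda$, so by Eq.~(\ref{mono}) these measures converge to the free state. Expanding Eq.~(\ref{poisson}) to second order in $\psi$ we obtain, for $j=1$,
\begin{equation}
C^j_\omega=\GG^{-1}-\GG^{-1}\JJ^{-1}\,C^{1-j}_{\omega^*}\,\JJ\GG^{-1},\qquad\GG=\GG_\omega .
\label{dual}
\end{equation}
The case $j=0$ follows by applying this identity to $\omega^*$, since $\JJ^2$ is a translation up to sign.

Notice that this duality {\it exchanges} the free and wired states. It constrains either one separately only if the two are equal.

\section{Disorder and Phase Coexistence}
\label{sec:disorder}

We now fix $z$ and $\delta>0$ and prove that $\mu^0=\mu^1$ almost surely. Constants in this section may depend on $z$ and $\delta$, but not on $L$ or on the sample. An overline denotes the disorder average.

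\subsection{The Boundary Free Energy}

For an operator $Y$ on link fields, let $Y_B$ be its $B\times B$ block. Put
\begin{equation}
W^+=(K^{-1})_B+u_B,\qquad W^-=(K_B)^{-1}+u_B .
\end{equation}
By Eq.~(\ref{GK}), $G=W^+$ on $\Lambda_B$. Restricting $A$ to $B$ in the variational formula for $K^{-1}$ shows that $W^+\ge W^-$ and $G^B\ge W^-$. Also $W^-\ge1/E$. Define
\begin{equation}
Z^0=\Theta(\Lambda_B^2,W^+\otimes Q),\qquad
Z^1=\Theta((\Lambda^B)^2,W^-\otimes Q).
\end{equation}
The first is the free partition function, and the second defines a measure whose variances are at least the wired ones. We will show that
\begin{equation}
0\le\mathcal F\equiv\ln(Z^1/Z^0)\le C_1L^2 .
\label{area}
\end{equation}
The lower bound is immediate. The upper bound takes four steps.

{\it (i) Currents through the surface.} Extend $x\in(\Lambda^B)^2$ by zero. Its divergence $n$ is an integer field on the $O(L^2)$ surface sites, and the $x$ with a given $n$ form a coset of $\Lambda_B^2$. Split $x$, orthogonally for $W^-\otimes Q$, into a part in the real span of $\Lambda_B^2$ and a remainder. The remainder is the same throughout the coset and has divergence $n$. Its energy is therefore at least $c_1|n|^2$, where $c_1$ is the least eigenvalue of $Q$ divided by $12E$. The sum over the other part is a shifted Gaussian sum, which is at most the unshifted one. Summing over $n$ gives
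\begin{equation}
\ln Z^1\le\ln\Theta(\Lambda_B^2,W^-\otimes Q)+O(L^2).
\end{equation}

{\it (ii) Reduction to a determinant.} We use two facts about matrices $X\ge Y>0$. The ratio $\det X/\det Y$ does not increase when both forms are restricted to a subspace, by interlacing of eigenvalues. Nor does it increase when the same $P\ge0$ is added to both, because
\[
\tr P\left[(X+tP)^{-1}-(Y+tP)^{-1}\right]\le0 .
\]
Since $\Theta\sqrt{\det W}$ increases with $W$, the ratio $\Theta(\Lambda_B^2,W^-\otimes Q)/Z^0$ is at most $\det W^+/\det W^-$, computed on the span of $\Lambda_B$. The first fact lets us drop the restriction, and the second lets us drop $u_B$. Hence
\begin{equation}
\mathcal F\le I(K)+O(L^2),\qquad I(K)\equiv\ln\det K_B+\ln\det(K^{-1})_B .
\end{equation}

{\it (iii) Removal of $v$.} Write $K=K_0+K_{\rm in}+K_{\rm out}+K_\partial$ with $K_0=\Delta^{1/2}$. The other three terms collect the plaquettes with all, none, or only some of their links in $B$. Let $S_0=[(K_0^{-1})_B]^{-1}$, so that $S_0\le (K_0)_B$. The variational formula gives $(A,K_0A)\ge(A|_B,S_0A|_B)$ for every $A$. It follows that $(K^{-1})_B\le(S_0+K_{\rm in})^{-1}$. We remove $K_{\rm in}$ by the second fact above and obtain
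\begin{equation}
I(K)\le\ln\frac{\det(K_0+K_\partial)_B}{\det S_0}
\le I(K_0)+\tr\left[(K_0^{-1})_B(K_\partial)_B\right].
\end{equation}
The last step uses $\ln\det(1+X)\le\tr X$ and $[(K_0)_B]^{-1}\le(K_0^{-1})_B$. The matrix elements of $K_0^{-1}$ are bounded, and $K_\partial$ has $O(L^2)$ nonzero elements, all bounded. The trace is thus $O(L^2)$.

{\it (iv) The long-range kernel.} For symmetric $Y$ one has $(Y_B)^2\le(Y^2)_B$. Applied to $Y=\Delta^{\pm1/2}$, this gives
\begin{equation}
I(\Delta^{1/2})\le\tfrac12I(\Delta).
\end{equation}
The operator $\Delta$ is local, and its Green function is bounded in three dimensions. Using $\ln x\le x-1$ on the eigenvalues of $\Delta_B(\Delta^{-1})_B$, we find
\begin{equation}
I(\Delta)\le\tr\left[\Delta_B(\Delta^{-1})_B-1\right]
=-\sum_{\lambda\in B,\ \lambda'\notin B}\Delta_{\lambda\lambda'}(\Delta^{-1})_{\lambda'\lambda}=O(L^2).
\end{equation}
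This completes the proof of Eq.~(\ref{area}).

\subsection{Equality of the Free and Wired States}

We follow the argument of Aizenman and Wehr, in a form based on shifting Gaussian variables~\cite{aw,ap}. Write $u_{\bf x}=\delta H(\eta_{\bf x})$, where the $\eta_{\bf x}$ are independent standard Gaussians and $H$ is their distribution function. For any temporal link $\lambda$ above the site ${\bf x}\in Z^2$, let
\begin{equation}
w_{\bf x}=H'(\eta_{\bf x})\left[\mu^1(Q(\xi_\lambda))-\mu^0(Q(\xi_\lambda))\right].
\end{equation}
By Eq.~(\ref{order}) this is a bounded, nonnegative, stationary random field. Let $w_L$ be its mean over the $n^2$ sites of $[-L,L]^2$, where $n=2L+1$. By the ergodic theorem, $w_L$ tends in mean square to the constant $\overline w$.

Let $\eta^s$ be obtained by adding $s$ to $\eta$ on these sites, and differentiate $\mathcal F$ with respect to $s$. The measure defined by $Z^1$ has variances at least those of $\mu^1$. The measure $\mu_B^0$ has variances at most those of $\mu^0$. Each site has $2L$ temporal links in $B$. Therefore
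\begin{equation}
-\frac{d}{ds}\mathcal F(\eta^s)\ge2\pi\delta\,L\,n^2\,w_L(\eta^s).
\end{equation}
We integrate, put $s=\tau/n$ and use Eq.~(\ref{area}). In every sample,
\begin{equation}
\int_0^\infty w_L(\eta^{\tau/n})\,d\tau\le\frac{C_1}{4\pi\delta}.
\label{aw}
\end{equation}

The law of $\eta^{\tau/n}$ has a density with respect to that of $\eta$. The second moment of this density is $e^{\tau^2}$, {\it independent of $L$}, because there are $n^2$ variables and each is shifted by $\tau/n$. By the Schwarz inequality, the average of $w_L(\eta^{\tau/n})$ tends to $\overline w$ for each $\tau$. Fatou's lemma and Eq.~(\ref{aw}) then give $\int_0^\infty\overline w\,d\tau<\infty$. Hence $\overline w=0$.

It follows that almost surely the positive operator $C^1-C^0$ annihilates $e_\lambda\otimes R^2$ for every temporal link. It therefore annihilates $\HH_1^2$. The same is true in the sample $\omega^*$. Subtracting the two cases of Eq.~(\ref{dual}) gives
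\begin{equation}
(C^1-C^0)_\omega=\GG^{-1}\JJ^{-1}(C^1-C^0)_{\omega^*}\JJ\GG^{-1}.
\end{equation}
The operator $\JJ\GG^{-1}$ maps $\HH_2^2$ into $\HH_1^2$, so the left side annihilates $\HH_2^2$ as well. We conclude that $C^1=C^0$.

Finally, apply Eq.~(\ref{rigid}) to $\mu_B^0$ and $\mu_B^1$ and let $L\to\infty$. For a local $\psi$ the norm $|\psi|$ is bounded uniformly in $L$, by Eq.~(\ref{E}). The characteristic functions thus agree, and
\begin{equation}
\mu^0=\mu^1\equiv\mu,\qquad C^0=C^1\equiv C\qquad\text{almost surely.}
\label{unique}
\end{equation}

\subsection{Continuity and Clustering}

For a local $\psi$, the finite-volume variances are continuous in $z$. The free variance is their increasing limit and the wired variance is their decreasing limit. Hence, for each $z_0$ and almost every sample,
\begin{equation}
\limsup_{z\to z_0}\mu^1_z(\psi^2)\le\mu_{z_0}(\psi^2)\le\liminf_{z\to z_0}\mu_z^0(\psi^2).
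\end{equation}
The same argument applies to $-\phi(\psi)$. Thus both states tend to $\mu_{z_0}$, from whichever side $z_0$ is approached. By Eq.~(\ref{gauss}) and dominated convergence, all averaged moments of the currents are continuous in $z$.

To see that $\mu$ is not a mixture, take $\psi$ and $\psi'$ supported in $B$, and let $\psi'_y$ be the translate of $\psi'$ by a large vector $y$. We compare $\mu$ with the Gaussian measure on $(\Lambda_B\oplus\Lambda_{B+y})^2$. The couplings between the two blocks vanish as $|y|\to\infty$, by the Riemann-Lebesgue lemma. Equation~(\ref{mono}) gives
\[
\phi(\psi\pm\psi'_y)\le\phi^0_B(\psi)\,\phi^0_{B+y}(\psi'_y)+o(1).
\]
Equation~(\ref{rsd}) turns the upper bound for one sign into a lower bound for the other. Together they yield
\begin{equation}
|\phi(\psi+\psi'_y)-\phi(\psi)\phi(\psi'_y)|\le
[\phi_B^0(\psi)-\phi(\psi)]+[\phi^0_{B+y}(\psi'_y)-\phi(\psi'_y)]+o(1).
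\end{equation}
The second bracket does not depend on $y_3$, and its average does not depend on $y$ at all. We let $|y|\to\infty$ and then $L\to\infty$. The state clusters in time in almost every sample, and it clusters in all directions in disorder mean. This proves the first result of the Introduction.

\section{Electromagnetic Response}
\label{sec:resp}

We define the conductance by the Kubo formula in imaginary time, with the spatial momentum sent to zero first. Let $\alpha(x_3)$ be a nonzero real function of finite support. For $\nu=1,2$, let $A^\nu$ equal $\alpha(x_3)$ on the links in direction $\nu$ which start in the square $[1,N]^2$, and vanish elsewhere. Put
\begin{equation}
n_\alpha=\int\frac{dk_3}{2\pi}\,|\hat k_3|\,|\hat\alpha|^2,\qquad
\Omega_\alpha=\frac1{n_\alpha}\int\frac{dk_3}{2\pi}\,\hat k_3^2\,|\hat\alpha|^2 .
\end{equation}
The profile $\alpha$ can be concentrated near any frequency, and $\Omega_\alpha$ is its mean frequency. The dc limit is $\Omega_\alpha\to0$.

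For linear combinations $X$ and $Y$ of $q$ and $\ell$, let
\begin{equation}
\Sigma(X,Y)=\lim_{N\to\infty}\frac{2\pi}{N^2n_\alpha}\,\overline{\mu\big((A^1,X)(A^1,Y)\big)} .
\label{Sigma}
\end{equation}
This is a positive semidefinite $2\times2$ matrix, which we extend bilinearly to complex combinations. The sequence is bounded. Where it is not known to converge, our statements apply to each of its limit points. Reflection in the diagonal of the square shows that $A^2$ gives the same matrix. The complex conductance is
\begin{equation}
D=-\frac1g\,\Sigma(\ell,q+f\ell)+i\,\Sigma(\ell,\ell).
\label{D}
\end{equation}
In units of $e^2/h$, its imaginary part is $\sigma_{xx}$ of the species $\ell$. By the insertion rule stated before Eq.~(\ref{weight}), its real part is the mutual Hall response of $\ell$ and $m$, up to a choice of orientation. This is the amplitude used in Refs.~\cite{fk,gm2}.

Duality now gives a sum rule. Let $h_\nu=e(A^\nu)$. As $N\to\infty$, the measure $N^{-2}|\hat A^\nu|^2d^3k$ concentrates at $k_1=k_2=0$. There, for $k_3\neq0$, the map $J$ is a rotation by a right angle times the phase $R=i\,{\rm sgn}(k_3)e^{-ik_3/2}$. By dominated convergence,
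\begin{equation}
\|h_\nu\|^2=N^2n_\alpha+o(N^2),\qquad\|Jh_1-Rh_2\|=o(N).
\label{probe}
\end{equation}

The disorder acts on these probes only through the edge of the square. Indeed, the temporal component of $h_\nu$ and the spatial field strength of $A^\nu$ are both bounded, in Fourier space, by $(\hat k_1^2+\hat k_2^2)^{1/2}|\hat A^\nu|$. The square of this function has integral $O(N)$. Hence $\langle h_\nu,Uh_\nu\rangle$ and $\langle h_\nu,Vh_\nu\rangle$ are $O(N)$. Since $G^{-1}-1=V-(1+U)^{-1}U$, we have, uniformly in the sample,
\begin{equation}
\|G^{-1}h_\nu-h_\nu\|^2=O(N).
\label{edge}
\end{equation}

Take the matrix element of Eq.~(\ref{dual}) in the vector $h_1$, use Eq.~(\ref{unique}), and average over samples. The operator $C$ commutes with time translations and hence with $R$. Equations~(\ref{probe}) and (\ref{edge}) then give
\[
\Sigma=Q^{-1}-Q^{-1}\varepsilon^{-1}\Sigma\,\varepsilon\, Q^{-1}.
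\]
Multiplying by $Q$ and taking the trace, we obtain $\tr Q\Sigma=2-\tr Q\Sigma$. That is,
\begin{equation}
\tr Q\Sigma=1 .
\label{sum}
\end{equation}

In terms of $\zeta=q+z\ell$, the sum rule reads $\Sigma(\zeta,\zeta^*)=g$. Since $D=-\Sigma(\ell,\zeta^*)/g$ and $\ell=(\zeta-\zeta^*)/2ig$, we find
\begin{equation}
D=\frac{i}{2g}(1-\kappa),\qquad\kappa=\frac{\Sigma(\zeta^*,\zeta^*)}{g}.
\label{kappa}
\end{equation}
Positivity of $\Sigma$ gives $|\kappa|\le1$. Equivalently,
\begin{equation}
\left|D-\frac i{2g}\right|\le\frac1{2g},\qquad\text{or}\qquad g|D|^2\le{\rm Im}\,D .
\label{disc}
\end{equation}
A bound of this form is known for conformal boundary conditions of a Maxwell field~\cite{dglw}. Here it holds at every $z$, with no assumption of scale invariance.

Lastly, Eq.~(\ref{modular}) shows that, with limits taken along the same sequence,
\begin{equation}
\kappa(\gamma z)=\frac{cz+d}{cz^*+d}\;\kappa(z).
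\label{kmod}
\end{equation}
Substitution in Eq.~(\ref{kappa}) gives the transformation law (\ref{law}).

\section{Phase Diagram}
\label{sec:phase}

\subsection{Plateaus}

On a plateau, one integer combination of $q$ and $\ell$ responds as an insulator. For $r=-d/c$, with $c$ and $d$ coprime, define
\begin{equation}
\chi_r(z)=\sup_A\frac{2\pi\,\overline{\mu\big((A,d\ell-cq)^2\big)}}{\sum_pF_p^2},
\label{chi}
\end{equation}
where $A$ has finite support and nonzero field strength. This is the polarizability of the sheet for the current $d\ell-cq$. In two dimensions it is a length, namely the screening length of that insulator. We define the {\it plateau} $r$ as the set where $\chi_r<\infty$. By Eq.~(\ref{modular}), $\chi_r(z)=\chi_\infty(\gamma z)$.

Inserting the probe $A^1$ in Eq.~(\ref{chi}) gives
\begin{equation}
{\rm Im}\,D(\gamma z)\le\chi_r(z)\,\Omega_\alpha .
\label{lowfreq}
\end{equation}
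On the plateau, Eq.~(\ref{disc}) then forces $D(\gamma z)\to0$ in the dc limit. By Eq.~(\ref{law}),
\begin{equation}
D(z)\to-\frac{c}{cz+d}.
\label{plateau}
\end{equation}
This is the value found for the pure model in Ref.~\cite{gm2}. Its imaginary part comes from the long-range interaction. The intrinsic complex resistivity, which measures the response to the total field, is $\varrho=z+1/D$. On the plateau $\varrho=r$, a real rational number.

We now show that the plateaus exist. Since $Q(q,\ell)\ge g\ell^2$, Eq.~(\ref{E}) shows that $(q,\ell)\mapsto\ell$ is a contraction from the free measure to the {\it local} model on $\Lambda_B$ with the weight $e^{-\beta(\ell,\ell)}$, where $\beta=\pi g/E$. By Eq.~(\ref{mono}) it suffices to bound the variance in that model.

Decompose $\ell$ into connected components $\Gamma$. Reversing one component preserves the weight, so different components do not interfere in the variance. A given $\Gamma$ occurs with probability at most $e^{-\beta n}$, where $n=\sum_\lambda|\Gamma_\lambda|$. Each $\Gamma$ has an Euler circuit, which is a closed walk of $n$ steps without immediate reversals. Up to translations there are at most $6\cdot5^{n-1}$ such walks.

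Sorting the steps of the walk by exchanges of neighbors expresses $\Gamma$ as a signed sum of at most $n^2$ plaquettes. By the Schwarz inequality, the sum of $(A,\Gamma)^2$ over all translates of $\Gamma$ is at most $n^4\sum_pF_p^2$. Therefore
\begin{equation}
\chi_\infty(z)\le12\pi\sum_{n\ge4}5^{n-1}n^4e^{-\pi gn/E}.
\end{equation}
The sum is finite for $g>g_0$, whatever the value of $f$. This proves Eq.~(\ref{gzero}). For $c\ne0$, the plateau $r$ contains the open disc of diameter $1/(c^2g_0)$ tangent to the real axis at $r$.

\subsection{Critical Points}

Each ratio in Eq.~(\ref{chi}) is continuous in $z$, so $\chi_r$ is lower semicontinuous. By Eq.~(\ref{lowfreq}), $\chi_r(z_0)=\infty$ if ${\rm Im}\,D(\gamma z_0)$ stays away from zero in the dc limit. In that case
\begin{equation}
\lim_{z\to z_0}\chi_r(z)=\infty .
\label{diverge}
\end{equation}

Let $z_0$ be fixed by a modular transformation other than $\pm1$. Then $cz_0+d$ is not real, and Eq.~(\ref{kmod}) forces $\kappa(z_0)=0$. This holds for every limit point in Eq.~(\ref{Sigma}), and together with Eq.~(\ref{sum}) it determines $\Sigma$. The limit therefore exists, and for every profile $\alpha$
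\begin{equation}
\Sigma=\tfrac12Q^{-1},\qquad D(z_0)=\frac{i}{2\,{\rm Im}\,z_0}.
\end{equation}
All the images $\gamma z_0$ are fixed points too, so Eq.~(\ref{diverge}) holds for {\it every} $r$. This completes the proof of the second and third results of the Introduction.

Since $\alpha$ is arbitrary, we also obtain a correlation function at all times. Let $I_N(t)$ be the sum of $\ell$ over the $N^2$ links in direction $1$ of the square at time $t$. The Fourier coefficients of $|\hat k_3|$ are $4/[\pi(1-4t^2)]$. Hence, for every integer $t$,
\begin{equation}
\lim_{N\to\infty}\frac1{N^2}\,\overline{\mu\big(I_N(t)I_N(0)\big)}=\frac{1}{\pi^2\,{\rm Im}\,z_0\,(1-4t^2)} .
\end{equation}

Three cases deserve separate mention.
\begin{enumerate}
\item[a)] {\it The boson point.} At $z=i$ the current $\ell$ decouples. It describes one species of disordered bosons with long-range interactions, which is an insulator for $g>g_0$ and a superconductor for $g<1/g_0$. At $g=1$ it is neither. It has $\sigma_{xx}=e^2/2h$ and $\varrho=-i$. Its intrinsic sheet resistance is thus $h/e^2$, the self-dual value of Ref.~\cite{fisher}.

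\item[b)] {\it The triple point.} At $z=\rho$, the fermion point of Ref.~\cite{fk}, we find $\sigma_{xx}=e^2/(\sqrt3\,h)$ and no mutual Hall response. The lengths $\chi_\infty$, $\chi_0$ and $\chi_1$ of the three adjacent plateaus diverge together. This is the point at which simulations of the pure model find a first order transition~\cite{gm2}. Arbitrarily weak disorder makes it critical.

\item[c)] {\it The self-dual circles.} On $|z|=1$ we have $Q=(q^2+\ell^2+2fq\ell)/g$, so $\Sigma(q,q)=\Sigma(\ell,\ell)$. The sum rule becomes
\begin{equation}
\Sigma(\ell,\ell)+f\,\Sigma(q,\ell)=g/2 .
\end{equation}
This is equivalent to ${\rm Re}(zD)=-\frac12$, or $|\varrho|=1$. It is the semicircle law~\cite{bdd,gm2}, now established in a single state.

For $f\le0$, expanding the cross term in Eq.~(\ref{weight}) shows that the finite-volume weight is a positive semidefinite kernel in $q$ and $\ell$. Thus $\Sigma(q,\ell)\ge0$. For $f\ge0$ the change $q\to-q$ gives the opposite sign. In both cases
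\begin{equation}
\Sigma(q,q)=\Sigma(\ell,\ell)\ge g/2 .
\end{equation}
Hence $\chi_\infty$ and $\chi_0$ diverge on approach to any point of the circle. By periodicity, the component of the plateau $\infty$ which contains the half-plane $g>g_0$ lies above all the circles $|z-n|=1$. It is therefore confined to the cell assigned to it in the phase diagram of Ref.~\cite{gm2}. By modular invariance, the same holds for every plateau.
\end{enumerate}

\section{Conclusions}
\label{sec:conc}

We have given an interacting, disordered model with an exact modular symmetry in which all the finite fixed points are provably critical and have the conductances predicted by Fradkin and Kivelson. Symmetry and disorder play separate parts. Equation~(\ref{dual}) shows that the equal mixture of $\mu^0$ and $\mu^1$ obeys the sum rule even in the pure model, whatever the order of its transitions. Symmetry thus fixes the value of the conductance. Disorder ensures that this value belongs to one clustering state, in which every screening length is infinite.

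Several questions remain open. Equation~(\ref{aw}) says nothing at $\delta=0$, so the continuity of the pure boson transition still rests on simulations. We have not shown that the plateaus fill their cells, and an intermediate critical or Griffiths regime is not excluded. We have not found the rate at which $\chi_r$ diverges, nor proved that the conductance is self-averaging. Finally, the proof uses the positive weight (\ref{weight}). It does not extend as it stands to a single species with fractional statistics, or to a random potential which breaks particle-hole symmetry.

\end{document}
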